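\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Dyn}{Dyn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
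\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Half-integrality of equivariant bundles on partial flag schemes of real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the equivariant line bundles on the partial flag schemes of every reductive group scheme over $\bZ[1/2]$. We prove that each connected real reductive group has exactly one $\bZ[1/2]$-form which splits over $\bZ[1/2,i]$, and we count all $\bZ[1/2]$-forms of an absolutely simple group. These results on forms come from a Hasse principle for torsors which involves the real place only. For the distinguished form, base change to $\bR$ is an isomorphism on the equivariant Picard group and on the equivariant Grothendieck ring of every partial flag scheme.
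\end{abstract}

\section{Introduction}

An equivariant line bundle on a real partial flag variety may already exist over a small subring of $\bR$. Hayashi \cite{Hay} classified the bundles which exist over $\bZ[1/2]$ for certain matrix models of the classical groups, called the standard forms. His result is an ingredient in the construction of half-integral Harish-Chandra modules in \cite{HJ}. It leaves three questions. What happens for other groups and other forms? In what sense are the standard forms distinguished? What happens for bundles of higher rank? This paper addresses all three.

\subsection{Representations and line bundles}

Over a field, the obstruction to the rationality of a representation with Galois invariant highest weight is a Brauer class (\cite{BT} Section 12, \cite{Tits}). Over $\bR$ it is a sign, whose computation goes back to Cartan; see \cite{Fell}, \cite{Oni}. Merkurjev and Tignol \cite{MT} related this class to line bundles on flag varieties. Tits algebras over schemes are treated in \cite{PS}, and a categorical account over fields is given in \cite{Hay2}. For bundles of higher rank on twisted flag varieties over fields, see \cite{Pan} and \cite{AS}.

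Theorem B of \cite{Hay} is a descent criterion along a Galois extension of Noetherian rings over which the parabolic subgroup is defined. It accounts for all equivariant line bundles if the larger ring is a PID. Theorem F and Corollary G of \cite{Hay} evaluate the criterion for the standard forms, one group at a time.

\subsection{Forms of real groups}

Every real semisimple group has a $\bQ$-form over which all its real representations are defined. This is due to Raghunathan in the compact case and to Morris in general, with another proof by Prasad and Rapinchuk; see \cite{Mor} and the references there. Such a form is not unique. Gross \cite{Gro} studied reductive groups over $\bZ$. Many real groups have no such model, and compact groups of large rank can have a great many. Over a ring of $S$-integers the number of forms is finite \cite{JL}.

We show that over $\bZ[1/2]$ both difficulties disappear. The resemblance between $\bZ[1/2]$ and $\bR$ is familiar from the work of Dwyer and Friedlander \cite{DF}. Our use of strong approximation follows Harder \cite{Har}.

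\subsection{Main Results}

Let $G$ be a reductive group scheme over a scheme $S$, and let $\cP_{G,x}$ be its partial flag scheme of type $x$. Write $\Lambda$ for the \'etale sheaf of weights of $G$, and $\Lambda_x$ for the subsheaf of weights orthogonal to the simple coroots in $x$. We begin by removing the hypotheses of \cite{Hay} Theorem B.

\begin{mthm}[Theorem \ref{thm:general}]\label{A}
For arbitrary $S$, $G$ and $x$, there is an exact sequence
\[0\to\Pic S\to\Pic^G(\cP_{G,x})\xrightarrow{\wt}\Lambda_x(S)\xrightarrow{\beta}H^2(S,\bG_m),\]
where $\beta(\lambda)$ is the image of the Tits class of $G$ under $\lambda|_{Z_G}$.
\end{mthm}

This is a formal extension of the case of fields, and it serves as a tool. To make it explicit, describe a connected real reductive group by a Vogan diagram, that is, an involution $\delta$ of its based root datum and a set of painted simple roots fixed by $\delta$. Let $\xi$ be the sum of the fundamental coweights of the painted roots, $\rho^\vee$ the half sum of the positive coroots, and $w_0$ the longest element of the Weyl group. Set
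\begin{equation}\label{eq:sign}
\nu=2\rho^\vee+\xi-w_0\xi,\qquad \varepsilon(\lambda)=(-1)^{\langle\lambda,\nu\rangle}.
\end{equation}

\begin{mthm}[Theorem \ref{thm:line}]\label{B}
Let $G$ be any reductive group scheme over $k=\bZ[1/2]$, or over $k=\bZ[1/p]$ for a prime $p$. Define $\varepsilon$ from the Vogan diagram of $G_\bR$. Then for every type $x$ over $k$,
\[\Pic^G(\cP_{G,x})\cong\{\lambda\in\Lambda_x(k):\ \varepsilon(\lambda)=1\}.\]
\end{mthm}

Here $\Lambda_x(k)$ consists of the weights orthogonal to the coroots in $x$ and fixed by $\Gal(\bar\bQ/\bQ)$. No splitting condition is imposed, and all isogeny types and exceptional groups are allowed.

We turn to the forms themselves. We call $G$ \emph{inner over} a ring if $\Lambda$ becomes constant over that ring. For a subring $k\subset\bQ$ and a number field $F$, let $k_F$ be the integral closure of $k$ in $F$.

\begin{mthm}[Theorem \ref{thm:hasse}, Proposition \ref{prop:two}]\label{C}
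Let $k\subset\bQ$ be a subring. Let $F$ be a totally imaginary Galois extension of $\bQ$ of $2$-power degree such that $k_F$ is \'etale over $k$. The following are equivalent:
\begin{enumerate}
\item[(a)] The map $H^1(k,G)\to H^1(\bR,G)$ is bijective for every reductive group scheme $G$ over $k$ which is inner over $k_F$.
\item[(b)] $k=\bZ[1/p]$ with $p\in\{2,3,5,7,13\}$, and $k_F$ is a PID.
\end{enumerate}
For $k=\bZ[1/2]$, condition (a) itself forces the degree of $F$ to be a power of $2$.
\end{mthm}

For example, (b) holds for $k=\bZ[1/2]$ and $F=\bQ(i)$ or $\bQ(\zeta_8)$.

\begin{mcor}[Corollaries \ref{cor:unique} and \ref{cor:count}]\label{D}
\leavevmode
\begin{enumerate}
\item[(1)] Every connected real reductive group has exactly one $\bZ[1/2]$-form which is inner over $\bZ[1/2,i]$. This form splits over $\bZ[1/2,i]$.
\item[(2)] The total number of $\bZ[1/2]$-forms of an absolutely almost simple real group is one if its based root datum has no nontrivial automorphism, three for $\Spin(6,2)$ and its adjoint group, and two in all other cases.
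\end{enumerate}
\end{mcor}

We call the form in (1) the \emph{Gaussian form}. Its existence comes from a classical twisting construction, and the point is its uniqueness. The standard forms of \cite{Hay} split over $\bZ[1/2,i]$, so they are the Gaussian forms of the classical groups. Proposition \ref{prop:w} extends \cite{Hay} Theorem F (1) to all Gaussian forms.

\begin{mthm}[Corollary \ref{cor:pic}, Theorem \ref{thm:K}]\label{E}
Let $G$ be the Gaussian form of a connected real reductive group. Every partial flag variety of $G_\bR$ is the base change of a unique partial flag scheme $X$ of $G$. Moreover:
\begin{enumerate}
\item[(1)] $\Pic^G(X)\to\Pic^{G_\bR}(X_\bR)$ is an isomorphism.
\item[(2)] Every completely reducible equivariant vector bundle on $X_\bR$ is the base change of an equivariant vector bundle on $X$.
\item[(3)] $K_0^G(X)\to K_0^{G_\bR}(X_\bR)$ is a ring isomorphism.
\end{enumerate}
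\end{mthm}

When $X$ is a point, (2) is an integral version of the theorem in \cite{Mor}, and (3) extends Serre's theorem on representation rings \cite{Ser} from split groups to Gaussian forms. Complete reducibility cannot be dropped from (2) (Example \ref{ex:cross}). We do not enumerate all reductive group schemes over $\bZ[1/2]$: already for tori, class groups of fields unramified outside $2$ intervene. Theorem \ref{B} applies to all of them nevertheless.

\subsection{Organization of this paper}

Section 2 proves Theorem \ref{A}. In Section 3 we construct the Gaussian forms and prove Theorem \ref{C} and Corollary \ref{D}. In Section 4 we classify equivariant bundles and obtain Theorems \ref{B} and \ref{E}.

\subsection{Notation}

Subscripts denote base change, and $i=\sqrt{-1}$. Reductive group schemes have connected fibers; we use \cite{SGA3} and \cite{Con} for their structure theory. We write $Z_G$ for the center, $G_\ad$ for the adjoint group, and $G_\ssc$ for the simply connected cover of the derived group. For $k\subset\bR$, a $k$-form of a real group is a reductive group scheme over $k$ whose base change to $\bR$ is isomorphic to that group. Forms are counted up to isomorphism over $k$.

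A type $x$ is an open and closed subscheme of the Dynkin scheme $\Dyn G$. It records the simple roots of a Levi subgroup, so that Borel subgroups have type $\emptyset$. The group of isomorphism classes of equivariant line bundles on $X$ is $\Pic^G(X)$. The Grothendieck ring of the exact category of equivariant vector bundles is $K_0^G(X)$.

We use the following description of the Brauer group. If $R$ is obtained from the integers of a number field $F$ by inverting a prime $p$, then $H^2(R,\bG_m)=\Br R$ is the kernel of the sum of the local invariants on $\bigoplus_{v\mid p\infty}\Br F_v$.

\section{Descent theory over a general base}

The goal of this section is Theorem \ref{A}. We fix $S$, $G$, $x$ and put $X=\cP_{G,x}$.

\subsection{Weights of line bundles}

Borel subgroups $B$ exist and are conjugate \'etale locally, and they are their own normalizers. Hence the tori $B/R_u(B)$ are canonically identified, and they descend to a torus over $S$ which contains $Z_G$. Its character sheaf is $\Lambda$. It underlies a locally constant based root datum $\Psi(G)$, whose sheaf of simple roots is $\Dyn G$. An inner twist of $G$ has the same $\Psi(G)$.

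\begin{lem}\label{lem:char}
Let $P\subset G$ be a parabolic subgroup of type $x$. Restriction to Borel subgroups of $P$ identifies the character group of $P$ with $\Lambda_x(S)$.
\end{lem}

\begin{proof}
The assertion is \'etale local, so we may assume that $P$ is a standard parabolic subgroup of a split pair $(G,H)$. Let $u_\alpha\colon\bG_a\to P$ be a root subgroup. After an fppf covering, there is a section $h$ of $H$ such that $\alpha(h)-1$ is a unit. The commutator of $h$ and $u_\alpha(a)$ is $u_\alpha((\alpha(h)-1)a)$. Thus every character of $P$ kills all root subgroups, and it comes from the Levi subgroup. The characters of the latter are the characters of $H$ orthogonal to its coroots (\cite{SGA3} XXII 6.1.8).
\end{proof}

If such a $P$ exists, then $X=G/P$, and taking the fiber at $P$ is an equivalence from equivariant quasi-coherent sheaves on $X$ to $P$-modules. An equivariant line bundle then amounts to a line bundle on $S$ together with an element of $\Lambda_x(S)$. This element is unchanged when $P$ is replaced by a conjugate. Since $X$ has sections \'etale locally, we obtain in general a homomorphism
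\[\wt\colon\Pic^G(X)\to\Lambda_x(S).\]

\subsection{The obstruction class}

Let $G^\ast$ be the quasi-split inner form of $G$, obtained by twisting a split pinned group by $\Psi(G)$. Then $G$ is the twist of $G^\ast$ by a $G^\ast_\ad$-torsor $Y$. The liftings of $Y$ to $G^\ast$-torsors form a gerbe banded by $Z_G$. Its class $t_G\in H^2_{\mathrm{fppf}}(S,Z_G)$ is the Tits class.

\begin{thm}\label{thm:general}
The sequence of Theorem \ref{A} is exact, with $\beta(\lambda)=\lambda_\ast(t_G)$. In particular, $\beta(\lambda)$ commutes with base change and does not depend on $x$.
\end{thm}

\begin{proof}
For $\lambda\in\Lambda_x(S)$, let $\cG_\lambda$ be the stack over $S$ of equivariant line bundles of weight $\lambda$. Wherever $X$ has a section, $\cG_\lambda$ is equivalent to the stack of line bundles on the base, compatibly with scalars. Hence $\cG_\lambda$ is a $\bG_m$-gerbe. Define $\beta(\lambda)$ to be its class. It vanishes if and only if $\lambda$ is in the image of $\wt$. Pullback from the base is a morphism of $\bG_m$-gerbes $B\bG_m\to\cG_0$, hence an equivalence. So the kernel of $\wt$ is $\Pic S$.

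The group $G^\ast$ has a parabolic subgroup $P^\ast$ of type $x$ over $S$. For a local lifting $\tilde Y$ of $Y$, we have $G=\Aut(\tilde Y)$ and $X=\tilde Y/P^\ast$. The bundle $\tilde Y\times^{P^\ast}\lambda$ is an object of $\cG_\lambda$, and an automorphism $z\in Z_G$ of the lifting acts on it by $\lambda(z)$. This is a morphism of gerbes inducing $\lambda|_{Z_G}$ on the bands. Therefore $\beta(\lambda)=\lambda_\ast(t_G)$, which also shows that $\beta$ is additive.
\end{proof}

\section{The half-integral forms}

In this section we first attach a $\bZ[1/2]$-form to each Vogan diagram. We then compare torsors over $\bZ[1/p]$ and over $\bR$, and deduce the classification of forms.

\subsection{Construction from a Vogan diagram}

In this subsection $k=\bZ[1/2]$ and $k'=\bZ[1/2,i]$. Let $G_0$ be a split reductive group scheme over $\bZ$ with a pinning. Denote its torus, Borel subgroup and simple roots by $H_0$, $B_0$ and $\Pi$, and its homomorphisms from $\SL_2$ by $\varphi_\alpha$ for $\alpha\in\Pi$. The Chevalley involution $\omega$ is the automorphism of $G_0$ which inverts $H_0$ and satisfies $\omega(\varphi_\alpha(g))=\varphi_\alpha((g^T)^{-1})$.

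\begin{cons}\label{cons}
Let $\delta$ be a pinned automorphism with $\delta^2=1$, and let $\xi$ be the sum of the fundamental coweights of some simple roots fixed by $\delta$. Put
\[t=\xi(-1)\in G_{0,\ad}(\bZ),\qquad \theta=\Int(t)\circ\delta.\]
The automorphisms $\Int(t)$, $\delta$, $\omega$ commute and have square one. Let $c$ denote the conjugation of $G_{0,k'}$ coming from $k'/k$. Then
\[\bar g=\theta\omega(c(g))\]
is a descent datum. It defines a reductive group scheme $G$ over $k$ with $G_{k'}=G_{0,k'}$. The involution $\theta$ descends to $G$, and $H_0$ descends to a maximal torus $H$. We put $B=B_{0,k'}$.
\end{cons}

Following Tits, let $w\in G_0(\bZ)$ be the product of the elements $\varphi_\alpha\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ along a reduced expression of $w_0$. It does not depend on the expression, and $w^2=(2\rho^\vee)(-1)$ (\cite{AV} Section 5). For a weight $\lambda$, put $\cL_\lambda=G_{k'}\times^B\lambda$ and $\lambda^\ast=-w_0\delta\lambda$.

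\begin{prop}\label{prop:w}
\leavevmode
\begin{enumerate}
\item[(1)] $\theta$ is a Cartan involution of $G_\bR$. Every connected real reductive group is isomorphic to some $G_\bR$ of Construction \ref{cons}.
\item[(2)] We have $\bar\Pi=w\Pi$, and conjugation acts on $\Lambda$ by $\lambda\mapsto\lambda^\ast$. Moreover $\bar ww=\nu(-1)$, with $\nu$ as in \eqref{eq:sign}. In particular $(\bar ww)^2=1$.
\item[(3)] There is a semilinear equivariant isomorphism $J\colon\cL_\lambda\to\cL_{\lambda^\ast}$ covering the conjugation of $(\cP_{G,\emptyset})_{k'}$. If $\lambda^\ast=\lambda$, then $J^2=\varepsilon(\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The involution $\omega c$ defines the compact form of $G_{0,\bC}$ and commutes with $\theta$. This gives the first assertion. Conversely, take a real group with a Cartan involution $\theta$. Its complexification has a $\theta$-stable Borel pair (\cite{St} Theorem 7.5). Choose simple root vectors with $\theta X_\alpha=X_{\theta\alpha}$ whenever $\theta\alpha\neq\alpha$. The others satisfy $\theta X_\alpha=\pm X_\alpha$. Painting the roots with sign $-1$, we get $\theta=\Int(t)\circ\delta$. A real form is determined up to isomorphism by its Cartan involution (\cite{AT} Theorem 3.13).

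(2) On characters of $H_{k'}$ we have $\bar\lambda=-\delta\lambda$. Hence $\bar\Pi=-\Pi=w\Pi$, and the action on $\Lambda$ is $\lambda\mapsto w^{-1}\bar\lambda=\lambda^\ast$. Each of $c$, $\omega$, $\delta$ fixes $w$, so $\bar w=\Int(t)(w)$. We may compute in $G_0(\bC)$, where $t$ lifts to $\exp(\pi i\xi)$. Since $\xi-w_0\xi$ lies in the coroot lattice, we get
\[\bar w=\exp(\pi i(\xi-w_0\xi))\,w=(\xi-w_0\xi)(-1)\,w.\]
Multiplying by $w$ gives $\bar ww=\nu(-1)$.

(3) We use the map of \cite{Hay} Section 2.2. The conjugation of $G_{k'}/B$ is $gB\mapsto\bar gwB$. Define $J[g,a]=[\bar gw,\bar a]$. This is well defined because $\lambda^\ast(w^{-1}\bar bw)=\overline{\lambda(b)}$ for $b\in B$. If $\lambda^\ast=\lambda$, then $J^2[g,a]=[g\bar ww,a]=\lambda(\bar ww)[g,a]$, and $\lambda(\bar ww)=\varepsilon(\lambda)$.
\end{proof}

\subsection{A Hasse principle at the real place}

We need two arithmetic results besides class field theory. The first concerns the quaternion algebra $D_p$ over $\bQ$ ramified exactly at $p$ and $\infty$. Its maximal orders have class number one if and only if they are all isomorphic, and this happens if and only if $p\in\{2,3,5,7,13\}$ (\cite{Voi} Section 25.4). The maximal $\bZ$-orders of $D_p$ correspond to its maximal $\bZ[1/p]$-orders: one inverts $p$, or takes the elements of integral reduced norm.

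The second is Kottwitz's theorem (\cite{Kot} Theorem 1.2 and Proposition 2.6; see also \cite{Bor} Section 5). Let $G$ be connected reductive over $\bQ$, with algebraic fundamental group $M$. Let $M_v$ and $M_\bQ$ be the torsion subgroups of the coinvariants of $M$ under the absolute Galois groups of $\bQ_v$ and $\bQ$. There are maps of pointed sets $H^1(\bQ_v,G)\to M_v$, bijective for finite $v$. A family of local classes, almost all trivial, comes from $H^1(\bQ,G)$ if and only if the sum of its images in $M_\bQ$ is zero.

\begin{thm}\label{thm:hasse}
Conditions (a) and (b) of Theorem \ref{C} are equivalent.
\end{thm}

For the next two lemmas, assume (b) and put $\Gamma=\Gal(F/\bQ)$. Then $\Gamma$ is the decomposition group at $p$. Otherwise the latter would lie in a subgroup of index two of the $2$-group $\Gamma$, and we would get a quadratic field unramified at every prime. Thus $F_p=F\otimes\bQ_p$ is a field. As $F$ is totally imaginary, it follows that
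\begin{equation}\label{eq:br}
\Br k_F=0.
\end{equation}

\begin{lem}\label{lem:tori}
Let $T$ be a torus over $k$ which splits over $k_F$. Then $H^1(k,T)\to H^1(\bR,T)$ is bijective, and $T(k)$ meets every component of $T(\bR)$.
\end{lem}

\begin{proof}
Let $M$ be the cocharacter lattice of $T$. Put $F_\infty=F\otimes\bR$. Let $C$ be the id\`ele class group of $F$, and $W\subset C$ the product of the local unit groups at the places not dividing $p\infty$. Since $\Pic k_F=0$, the sequence
\[1\to k_F^\times\to F_p^\times\times F_\infty^\times\to C/W\to1\]
is exact, and it stays exact after tensoring with $M$.

The module $W$ is cohomologically trivial because $F$ is unramified outside $p\infty$. Hence so is $M\otimes W$. Since $\Gamma$ is the decomposition group at $p$, the map $F_p^\times\to C$ sends the local fundamental class to the global one. By the Tate--Nakayama theorem (see \cite{Tate}), cup product with these classes identifies both $\hat H^j(\Gamma,M\otimes F_p^\times)$ and $\hat H^j(\Gamma,M\otimes C)$ with $\hat H^{j-2}(\Gamma,M)$. Therefore
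\[\hat H^j(\Gamma,M\otimes F_p^\times)\to\hat H^j(\Gamma,M\otimes C/W)\]
is bijective for all $j$. The long exact sequence and Shapiro's lemma now give
\[\hat H^j(\Gamma,T(k_F))\cong\hat H^j(\Gamma,T(F_\infty))\cong\hat H^j(\Gal(\bC/\bR),T(\bC)).\]
For $j=1$ the left side is $H^1(k,T)$, again because $\Pic k_F=0$. For $j=0$ the right side is $\pi_0(T(\bR))$, and the left side is a quotient of $T(k)$.
\end{proof}

\begin{lem}\label{lem:sc}
Let $G$ be a simply connected semisimple group scheme over $k$ which is inner over $k_F$. Then a $G$-torsor $Y$ with a real point is trivial.
\end{lem}

\begin{proof}
The group $G$ is a product of groups $\Res_{k_E/k}G_1$, where $E\subset F$ and $G_1$ has almost simple geometric fibers (\cite{SGA3} XXIV, Section 5). We may assume that there is one factor.

By the theorem of Kneser, Harder and Chernousov, $H^1(\bQ,G)\to H^1(\bR,G)$ is injective (\cite{PR} Theorem 6.6). So there is $y\in Y(\bQ)$. For each prime $\ell\neq p$, Lang's theorem and Hensel's lemma give a point $yg_\ell\in Y(\bZ_\ell)$ with $g_\ell\in G(\bQ_\ell)$. We can take $g_\ell=1$ for almost all $\ell$. Let $\bA^p$ be the ring of finite ad\`eles away from $p$. It suffices to prove
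\begin{equation}\label{eq:class}
G(\bA^p)=G(\bQ)\prod_{\ell\neq p}G(\bZ_\ell).
\end{equation}
Indeed, if $(g_\ell)=\gamma u$ accordingly, then $y\gamma$ is integral at all $\ell\neq p$, so it lies in $Y(k)$.

If $G(\bR)\times G(\bQ_p)$ is not compact, \eqref{eq:class} follows from strong approximation (\cite{PR} Theorem 7.12). Suppose that it is compact. Then $G_1$ is anisotropic over the field $E\otimes\bQ_p$. So over this field it is the norm one group of a division algebra (\cite{PR} Theorem 6.5), and it is of inner type $A$. The Galois action on $\Dyn G_1$ factors through $\Gal(F/E)$, which is the decomposition group above $p$. Hence this action is trivial, and $G_1=\SL_1(A)$ for an Azumaya algebra $A$ over $k_E$.

Compactness of $G(\bR)$ implies that $E$ is totally real and that $A$ is a totally definite quaternion order. It ramifies exactly at the real places and at the prime above $p$. The number $[E:\bQ]+1$ of these places is even, while $[E:\bQ]$ is a power of $2$. Thus $E=\bQ$, and $A$ is a maximal $k$-order of $D_p$.

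By (b), the corresponding maximal $\bZ$-order has class number one. This has two consequences. First, its prime ideal above $p$ has a generator $\varpi\in A^\times$ with $\Nrd\varpi=p$. Second, every $g\in G(\bA^p)$ can be written as $g=bu$ with $b\in D_p^\times$ and $u\in\prod_{\ell\neq p}(A\otimes\bZ_\ell)^\times$. The rational number $\Nrd b$ is positive and is a unit at all $\ell\neq p$, so it equals $p^m$ for some $m$. Then $g=(b\varpi^{-m})(\varpi^mu)$, and both factors have reduced norm one. This proves \eqref{eq:class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hasse}]
Assume (b), and let $G$ be inner over $k_F$.

We first prove injectivity. For two $G$-torsors $Y_1$ and $Y_2$, the scheme $\Isom(Y_1,Y_2)$ is a torsor under an inner twist of $G$, which is again inner over $k_F$. It therefore suffices to show that a $G$-torsor $Y$ with a real point is trivial.

We use a $z$-extension. Let $R$ be the radical of $G$, and $\mu$ the kernel of the central isogeny $G_\ssc\times R\to G$. Both $R$ and $\mu$ become diagonalizable over $k_F$. Hence $\mu$ embeds in $N=(\Res_{k_F/k}\bG_m)^r$ for some $r$. Put $G'=(G_\ssc\times R\times N)/\mu$. There are exact sequences
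\[1\to N\to G'\to G\to1,\qquad 1\to G_\ssc\to G'\to T\to1,\]
where $N$ is central and $T=(R\times N)/\mu$ is a torus split over $k_F$. By \eqref{eq:br} we have $H^2(k,N)=0$, so $Y$ lifts to a $G'$-torsor $Y'$. Since $H^1(\bR,N)=0$, the torsor $Y'$ has a real point.

By Lemma \ref{lem:tori}, the $T$-torsor $\bar Y=Y'/G_\ssc$ is trivial, and $\bar Y(k)$ meets every component of $\bar Y(\bR)$. The image of $G'(\bR)$ in $T(\bR)$ is an open subgroup. Hence the image of $Y'(\bR)$ in $\bar Y(\bR)$ is a nonempty union of components, and it contains a point of $\bar Y(k)$. The fiber of $Y'$ over this point is a $G_\ssc$-torsor over $k$ with a real point. By Lemma \ref{lem:sc} it has a $k$-point. Thus $Y'(k)$ and $Y(k)$ are nonempty.

We next prove surjectivity. The Galois action on the fundamental group $M$ of $G_\bQ$ factors through $\Gamma$, which is the decomposition group at $p$. So $M_p=M_\bQ$. Given a class in $H^1(\bR,G)$, choose the class in $H^1(\bQ_p,G)$ with the opposite image in $M_\bQ$, and the trivial class at all other primes. By Kottwitz's theorem, this family comes from a torsor over $\bQ$. That torsor spreads out over $k[1/n]$ for some $n$ prime to $p$. At each $\ell\mid n$ it is trivial over $\bQ_\ell$, so we can glue it to the trivial torsor over $\bZ_\ell$ (\cite{BLR} 6.2, Proposition D.4). We obtain a torsor over $k$ with the given real class. This proves (a).

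Conversely, assume (a). Since $F\neq\bQ$, some prime $p$ is invertible in $k$. Apply (a) to $\PGL_2$: Azumaya algebras of degree two over $k$ are determined by their real fibers. If a second prime $q$ were invertible, maximal $k$-orders of $D_p$ and $D_q$ would contradict this. So $k=\bZ[1/p]$. For the same reason all maximal orders of $D_p$ are isomorphic, whence $p\in\{2,3,5,7,13\}$. Finally, (a) for $\Res_{k_F/k}\bG_m$ gives $\Pic k_F=0$.
\end{proof}

\begin{prop}\label{prop:two}
Let $k=\bZ[1/2]$, and let $F/\bQ$ be any totally imaginary finite Galois extension unramified at the odd primes. If (a) holds, then $[F:\bQ]$ is a power of $2$.
\end{prop}

\begin{proof}
Suppose that $F$ has two primes above $2$. A maximal $k_F$-order in the quaternion algebra ramified exactly at these two primes gives a nontrivial torsor under $\Res_{k_F/k}\PGL_2$. It is trivial over $\bR$, contrary to (a). Hence $\Gal(F/\bQ)$ is the decomposition group at $2$. The fixed field of the inertia group is unramified at every prime, so it is $\bQ$. The fixed field of the wild inertia group is then cyclic of odd degree and unramified at the odd primes. By the Kronecker--Weber theorem it is $\bQ$. Thus $\Gal(F/\bQ)$ is the wild inertia group, which is a $2$-group.
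\end{proof}

\subsection{Uniqueness and enumeration}

Assume (b). Embed $F$ in $\bC$, and let $c\in\Gamma=\Gal(F/\bQ)$ be the complex conjugation. If $G$ is inner over $k_F$, the Galois action on its based root datum is a homomorphism $\phi_G\colon\Gamma\to\Aut\Psi(G_\bC)$. The element $\phi_G(c)$ is the involution $\ast$ determined by $G_\bR$.

\begin{thm}\label{thm:forms}
The assignment $G\mapsto(G_\bR,\phi_G)$ is a bijection between the following sets of isomorphism classes:
\begin{enumerate}
\item[(i)] reductive group schemes over $k$ which are inner over $k_F$;
\item[(ii)] pairs consisting of a connected real reductive group and an action $\phi$ of $\Gamma$ on its based root datum with $\phi(c)=\ast$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f\colon G_{1,\bR}\to G_{2,\bR}$ be an isomorphism of pairs. It induces a $\Gamma$-equivariant isomorphism of based root data, that is, an isomorphism $u\colon\Psi(G_1)\to\Psi(G_2)$ over $k$. The isomorphisms $G_1\to G_2$ which induce $u$ form a $G_{1,\ad}$-torsor (\cite{Con} Theorem 7.1.9). This torsor has the real point $f$. By Theorem \ref{thm:hasse} it has a $k$-point.

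Conversely, take a pair as in (ii). Twist the split pinned group along $k_F/k$ by $\phi$ to get a quasi-split group $G^\ast$. Since $\phi(c)=\ast$, the given real group is the twist of $G^\ast_\bR$ by a class in $H^1(\bR,G^\ast_\ad)$, compatibly with the based root data. By Theorem \ref{thm:hasse} this class comes from $H^1(k,G^\ast_\ad)$. The corresponding twist of $G^\ast$ has the required pair.
\end{proof}

\begin{cor}\label{cor:unique}
Every connected real reductive group has exactly one $\bZ[1/2]$-form which is inner over $\bZ[1/2,i]$, namely that of Construction \ref{cons}.
\end{cor}

\begin{proof}
For $F=\bQ(i)$ the group $\Gamma$ is generated by $c$, so $\phi$ is determined by the real group. Apply Theorem \ref{thm:forms} and Proposition \ref{prop:w} (1).
\end{proof}

\begin{cor}\label{cor:count}
The numbers of $\bZ[1/2]$-forms of absolutely almost simple real groups are as stated in Corollary \ref{D} (2).
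\end{cor}

\begin{proof}
Let $\Psi$ be the based root datum. The group $\Aut\Psi$ is trivial, of order two, or $S_3$. The last case occurs only for simply connected or adjoint groups of type $D_4$. No cubic field is unramified at all odd primes: its discriminant would divide $8$, whereas Minkowski's bound exceeds $12$. Hence the Galois action on $\Psi$ defined by any $\bZ[1/2]$-form has image of order at most two. It therefore factors through $\Gamma=\Gal(\bQ(\zeta_8)/\bQ)$.

By Theorem \ref{thm:forms} for $F=\bQ(\zeta_8)$, we have to count the homomorphisms $\phi\colon\Gamma\to\Aut\Psi$ with $\phi(c)=\ast$, modulo conjugation by the image $\Omega$ of the automorphism group of the real group. If $\ast\neq1$, there are two, which cut out $\bQ(i)$ and $\bQ(\sqrt{-2})$. If $\ast=1$, then $\phi$ factors through $\Gal(\bQ(\sqrt2)/\bQ)$. The count is then one plus the number of $\Omega$-classes of elements of order two in $\Aut\Psi$. This settles all cases except $\Aut\Psi=S_3$ with $\ast=1$.

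In that case we may pass to the simply connected cover. The groups are $\Spin(8)$, $\Spin(4,4)$ and $\Spin(6,2)$. They have $\delta=1$, and the painted set is respectively empty, the central node, or one leaf. A pinned automorphism preserving the painted set commutes with $\theta\omega c$, so it lies in $\Omega$. For the first two groups we get $\Omega=S_3$ and two forms.

For $\Spin(6,2)$, the group $\Omega$ contains the stabilizer of the painted leaf. By \eqref{eq:sign}, $\varepsilon$ is $1$ on the fundamental weight of that leaf and $-1$ on those of the other two leaves. The sign of $J^2$ in Proposition \ref{prop:w} (3) is unchanged when $J$ is rescaled over $\bC$, so $\Omega$ preserves $\varepsilon$. Thus $\Omega$ has order two. It has two orbits on the transpositions, which gives three forms.
\end{proof}

\section{Classification}

We now determine the equivariant line bundles for arbitrary forms, and then treat bundles of all ranks for the Gaussian forms.

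\subsection{Line bundles}

\begin{thm}\label{thm:line}
Let $G$ be a reductive group scheme over $k=\bZ[1/p]$, and let $x$ be a type over $k$. Then $\wt$ is an isomorphism from $\Pic^G(\cP_{G,x})$ onto $\{\lambda\in\Lambda_x(k):\varepsilon(\lambda)=1\}$. The same holds for $k=\bR$.
\end{thm}

\begin{proof}
Since $\Pic k=0$, Theorem \ref{thm:general} identifies $\Pic^G(\cP_{G,x})$ with the kernel of $\beta$. The map $\Br k\to\Br\bR$ is injective, because the invariants at $p$ and $\infty$ add up to zero. So $\beta(\lambda)=0$ if and only if its image in $\Br\bR$ vanishes.

To test this we may take $x=\emptyset$ and identify $G_\bR$ with a real group from Construction \ref{cons}. We have $\lambda^\ast=\lambda$. The semilinear equivariant automorphisms of $\cL_{\lambda,\bC}$ covering the conjugation are the maps $aJ$ with $a\in\bC^\times$. By Proposition \ref{prop:w} (3), $(aJ)^2=|a|^2\varepsilon(\lambda)$. Hence a descent datum exists if and only if $\varepsilon(\lambda)=1$.
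\end{proof}

\begin{cor}\label{cor:pic}
Let $G$ be a Gaussian form. Its types over $\bZ[1/2]$ and over $\bR$ are both the $\ast$-stable subsets $x\subset\Pi$. For each of them,
\[\Pic^G(\cP_{G,x})\cong\Pic^{G_\bR}(\cP_{G_\bR,x})\cong
\left\{\lambda:\ \begin{array}{l}\langle\lambda,\alpha^\vee\rangle=0\ \ (\alpha\in x),\quad \delta\lambda=-w_0\lambda,\\ \langle\lambda,\rho^\vee+\xi\rangle\in\bZ\end{array}\right\}.\]
\end{cor}

\begin{proof}
Over both rings the Galois group acts through $\ast$, so Theorem \ref{thm:line} gives the same group. If $\delta\lambda=-w_0\lambda$, then $\langle\lambda,-w_0\xi\rangle=\langle\delta\lambda,\xi\rangle=\langle\lambda,\xi\rangle$. Hence $\langle\lambda,\nu\rangle=2\langle\lambda,\rho^\vee+\xi\rangle$.
\end{proof}

\begin{ex}[Exceptional groups]
In types $G_2$, $F_4$, $E_6$ and $E_8$, an odd multiple of $\rho^\vee+\xi$ lies in the coroot lattice. So $\varepsilon(\lambda)=1$ for every $\ast$-invariant $\lambda$. In type $E_7$ we have $\ast=1$. In Bourbaki's numbering, the compact form, $E_{7(-5)}$, $E_{7(7)}$ and $E_{7(-25)}$ have painted sets $\emptyset$, $\{\alpha_1\}$, $\{\alpha_2\}$ and $\{\alpha_7\}$. For the first two, $\varepsilon(\lambda)=1$ if and only if $\lambda$ is in the root lattice. For the last two, $\varepsilon$ is trivial.
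\end{ex}

\subsection{Vector bundles}

Let $k=\bZ[1/2]$ and $k'=\bZ[1/2,i]$. Let $G$ be as in Construction \ref{cons}, and put $X=\cP_{G,x}$. Then $X_{k'}=G_{k'}/P$ with $P\supset B$. We write $q\colon X_{k'}\to X$ and $\pi\colon\cP_{G,\emptyset}\to X$ for the projections.

Let $\Lambda^-$ be the $\ast$-stable set of weights $\lambda$ with $\langle\lambda,\alpha^\vee\rangle\leq0$ for all $\alpha\in x$. For $\lambda\in\Lambda^-$, put $\cV_\lambda=(\pi_{k'})_\ast\cL_\lambda$. Its fiber at $P$ is the dual Weyl module of the Levi subgroup with lowest weight $\lambda$. We recall three facts (\cite{Jan} II.2, II.5, II.8).
\begin{itemize}
\item $\cV_\lambda$ is a vector bundle, and its formation commutes with base change.
\item Over any field $\kappa$ which is a $k'$-algebra, the classes of the $\cV_{\lambda,\kappa}$ form a basis of $K_0^G(X_\kappa)$.
\item In characteristic zero, the $\cV_{\lambda,\kappa}$ are the simple equivariant bundles. They are pairwise non-isomorphic and have only scalar endomorphisms.
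\end{itemize}

Since $\pi$ is defined over $k$, the map $J$ induces a semilinear isomorphism $\cV_\lambda\to\cV_{\lambda^\ast}$. We define an equivariant vector bundle $\cE_\lambda$ on $X$, with an action of a ring $A_\lambda$, as follows.
\begin{description}
\item[Real type.] If $\lambda^\ast=\lambda$ and $\varepsilon(\lambda)=1$, let $\cE_\lambda$ be the descent of $(\cV_\lambda,J)$, and $A_\lambda=k$.
\item[Complex type.] If $\lambda^\ast\neq\lambda$, let $\cE_\lambda=q_\ast\cV_\lambda$, and $A_\lambda=k'$.
\item[Quaternionic type.] If $\lambda^\ast=\lambda$ and $\varepsilon(\lambda)=-1$, let $\cE_\lambda=q_\ast\cV_\lambda$, and $A_\lambda=k'\oplus k'J$. As $J^2=-1$, this is the ring of Hamilton quaternions over $k$.
\end{description}
The bundle $q^\ast\cE_\lambda$ is respectively $\cV_\lambda$, $\cV_\lambda\oplus\cV_{\lambda^\ast}$, or $\cV_\lambda^{\oplus2}$. Note that $\cE_{\lambda^\ast}\cong\cE_\lambda$.

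\begin{lem}\label{lem:simple}
Let $K=\bQ$ or $\bR$. As $\lambda$ runs through $\Lambda^-/\ast$, the bundles $\cE_{\lambda,K}$ represent each simple equivariant bundle on $X_K$ exactly once.
\end{lem}

\begin{proof}
The bundle $\cE_{\lambda,K}$ is semisimple, since it becomes so over $K(i)$. Its endomorphism algebra has dimension $1$, $2$ or $4$ according to the type, so it is the division algebra $A_\lambda\otimes K$. Hence $\cE_{\lambda,K}$ is simple. Different orbits give different constituents over $K(i)$.

Let $\cM$ be simple. Then $\cM_{K(i)}$ contains some $\cV_{\lambda,K(i)}$. Equivariant homomorphisms commute with flat base change, so there is a nonzero map $\cE_{\lambda,K}\to\cM$. It is an isomorphism.
\end{proof}

Let $\cC$ be the abelian category of equivariant coherent sheaves on $X$. Over $k'$, its objects become $P$-modules of finite type over a PID. So an object is a vector bundle if and only if it has no $k$-torsion.

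Every object $\cM$ of $\cC$ is a quotient of an equivariant vector bundle. Indeed, the anticanonical bundle is ample and equivariant, so a twist of $\cM$ is generated by its $G$-module of global sections. That module is a quotient of a $G$-module which is finite and free over $k$ (\cite{Ser} Proposition 3). By the resolution theorem, $K_0^G(X)=K_0(\cC)$.

\begin{lem}\label{lem:torsion}
Every $k$-torsion object of $\cC$ has class zero in $K_0(\cC)$.
\end{lem}

\begin{proof}
By d\'evissage, it suffices to show that $K_0^G(X_{\bF_\ell})\to K_0(\cC)$ is zero for each odd prime $\ell$. Suppose that $a\in A_\lambda$ divides $\ell$. Then $a$ is injective on $\cE_\lambda$, so the sheaf $\cE_\lambda/a\cE_\lambda$ on $X_{\bF_\ell}$ has class zero in $K_0(\cC)$. We show that these sheaves generate $K_0^G(X_{\bF_\ell})$.

Choose a prime element $\varpi\in k'$ dividing $\ell$, and put $\kappa=k'/\varpi k'$. Consider the base change map
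\[r\colon K_0^G(X_{\bF_\ell})\to K_0^G(X_\kappa)=\bigoplus_{\lambda\in\Lambda^-}\bZ\,[\cV_{\lambda,\kappa}].\]
If $\ell$ splits in $k'$, then $r$ is an isomorphism. If $\ell$ is inert, then $r$ followed by restriction of scalars is multiplication by $2$ on a free abelian group. So $r$ is injective. In this case its image is invariant under the conjugation $[\cV_{\lambda,\kappa}]\mapsto[\cV_{\lambda^\ast,\kappa}]$. It is therefore enough to find $a$ such that
\[r[\cE_\lambda/a\cE_\lambda]=\begin{cases}[\cV_{\lambda,\kappa}]+[\cV_{\lambda^\ast,\kappa}]&\text{if $\ell$ is inert and $\lambda^\ast\neq\lambda$},\\ [\cV_{\lambda,\kappa}]&\text{otherwise}.\end{cases}\]
In real type take $a=\ell$. In complex type take $a=\varpi$.

In quaternionic type, Lagrange's four square theorem gives $a\in A_\lambda$ with $\Nrd a=\ell$. We have $A_\lambda/\ell A_\lambda\cong M_2(\bF_\ell)$. Hence $\cE_\lambda/\ell\cE_\lambda\cong\bF_\ell^2\otimes\cN$ for an equivariant bundle $\cN$ on $X_{\bF_\ell}$. From $2r[\cN]=2[\cV_{\lambda,\kappa}]$ we get $r[\cN]=[\cV_{\lambda,\kappa}]$. The image of $a$ in $M_2(\bF_\ell)$ has determinant zero. It is nonzero because $\ell^2$ does not divide $\Nrd a$. So it has rank one. Since $\ell\cE_\lambda\subset a\cE_\lambda$, we conclude that $\cE_\lambda/a\cE_\lambda\cong\cN$.
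\end{proof}

\begin{thm}\label{thm:K}
Every completely reducible equivariant vector bundle on $X_\bR$ is defined over $\bZ[1/2]$. The classes $[\cE_\lambda]$ for $\lambda\in\Lambda^-/\ast$ form a basis of $K_0^G(X)$, and $K_0^G(X)\to K_0^{G_\bR}(X_\bR)$ is a ring isomorphism.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lem:simple}. By the same lemma, the $[\cE_\lambda]$ map to a basis of $K_0^{G_\bR}(X_\bR)$. It remains to show that they generate $K_0^G(X)$.

Let $\cM$ be a nonzero equivariant vector bundle on $X$. We argue by induction on its rank. By Lemma \ref{lem:simple}, some $\cE_{\lambda,\bQ}$ embeds in $\cM_\bQ$. Clearing denominators, we get an injection $\cE_\lambda\to\cM$. Let $\cM'$ be its cokernel modulo $k$-torsion. This is an equivariant vector bundle of smaller rank, and $[\cM]=[\cE_\lambda]+[\cM']$ by Lemma \ref{lem:torsion}.
\end{proof}

We close by showing that the first assertion fails for general equivariant bundles.

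\begin{ex}\label{ex:cross}
Let $G=\SL_2\times\SL_2$ over $\bZ[1/2]$, let $B$ be the product of the upper triangular subgroups, and put $X=G/B$. Take four distinct lines $l_0,l_1,l_2,l_3$ in $\bR^2$. For $0\leq a,b\leq3$, put
\[M_{a,b}=\sum_{3-b\leq j\leq a}l_j\subset\bR^2.\]
Give $M_{a,b}$ the weight $(2a,2b)$. Let the two positive root vectors act by the inclusions $M_{a,b}\subset M_{a+1,b}$ and $M_{a,b}\subset M_{a,b+1}$, and by zero when an index would exceed $3$. These nilpotent operators commute, so $\bigoplus M_{a,b}$ is a representation of $B_\bR$.

The line $l_j$ is the image of the weight space $M_{j,3-j}$ in $M_{3,3}=\bR^2$. Hence the cross-ratio of the four lines is an invariant of the representation. If it is irrational, the associated equivariant bundle on $X_\bR$ is not defined over $\bQ$, let alone over $\bZ[1/2]$.
\end{ex}

\end{document}
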